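\documentclass[11pt, onecolumn, draftclsnofoot]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\e}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\RDP}{R_{\mathrm{DP}}}

\begin{document}

\title{On the Achievability of the Gaussian Distribution Preserving Rate-Distortion Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Distribution preserving quantization (DPQ) requires the reconstruction to have exactly the distribution of the source. The main theorem of Li, Klejsa and Kleijn states that, for an i.i.d.~Gaussian source and the mean squared error, DPQ asymptotically achieves the distribution preserving rate-distortion function (DP-RDF). We give a short, self-contained proof. The codebook consists of independent copies of the source vector, and the encoder selects the codeword that makes the smallest angle with its input. By symmetry, the selected codeword is exactly Gaussian, so neither channel simulation nor a correction of the output is needed. The distortion follows from projecting a spherical cap onto its base. In dimension $k$, the code has a fixed length, an excess rate of $O(k^{-1}\log k)$, and an excess distortion of $O(k^{-1})$. A separate short argument shows that the original lattice scheme of Li, Klejsa and Kleijn also achieves the DP-RDF, and bounds its rate loss for every lattice.
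\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{quantizer} that is designed only for a small distortion changes the statistics of the signal it compresses. Li, Klejsa and Kleijn \cite{Li2011} studied randomized quantizers that leave the distribution unchanged, under the name \emph{distribution preserving quantization} (DPQ). They bounded the rate of DPQ from below by the \emph{distribution preserving rate-distortion function} (DP-RDF). Their main theorem \cite[Proposition 7]{Li2011} says that this bound is asymptotically achievable, at every distortion level, for i.i.d.~Gaussian sources and the mean squared error (MSE).

The difficulty is that the distribution must be preserved \emph{exactly}, for the whole vector and in finite dimension. The argument in \cite{Li2011} uses a dithered lattice quantizer followed by a non-linear transformation. It needs lattices that are good for both channel coding and quantization, and it finds the limit of the transformation only for a fixed coordinate. Saldi, Linder and Y\"uksel \cite[Section V]{Saldi2015} noted that this proof is incomplete. Later work, which treats more general problems, obtains the exact distribution in two ways:
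\begin{itemize}
\item
The output of a code is made approximately right and is then corrected by a coupling. In \cite{Saldi2015}, random coding on a type class is combined with optimal transport. The nested lattice codes of Cai, Chen and Khisti \cite{Cai2026} and of Tian \cite{Tian2026} also use a transport correction when an exact output is required. Such a proof has to analyze both the code and the cost of the correction;
\item
The optimal test channel is simulated exactly. Theis and Wagner \cite{Theis2021} take this route, and theirs is the shortest earlier proof that we know. It is a brief deduction from the strong functional representation lemma of Li and El Gamal \cite{LiElGamal2018}. The work lies in that lemma, which selects a point of a marked Poisson process, determines its distribution, and bounds the entropy of its index.
\end{itemize}

In this article, we show that neither device is needed for the Gaussian theorem. We draw a codebook from the source distribution and encode by \emph{angle}. The encoder ignores the lengths of the codewords and prefers no direction, so the selected codeword is still Gaussian. The index is sent with a fixed number of bits. It only remains to check that some codeword makes a small angle with the source.

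The ingredients have a long history. Sakrison \cite{Sakrison1968} encoded a Gaussian vector by its direction with a random spherical code, and estimates of spherical caps in coding go back to Shannon \cite{Shannon1959}. A shared random rotation was used to obtain an exactly uniform output by Theis and Agustsson \cite{TheisAgustsson2021} on the circle, and by Zou, Hussein and Chen \cite[Proposition 6]{Zou2026} on the sphere. The latter work is the closest to ours. It concerns spherical sources, and reaches the Gaussian trade-off in the limit through random caps and a maximal-coupling correction. Hussein \emph{et al.} \cite{Hussein2026} also interpret the Gaussian trade-off by means of random codewords on a sphere. What we add is the observation that Sakrison's encoder, applied to \emph{unnormalized} Gaussian codewords, is already a DPQ, which reduces the theorem to a few lines. The article contains:
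\begin{itemize}
\item the definitions and, for completeness, the known evaluation of the DP-RDF (Section \ref{sec:def});
\item the angle-based scheme (Section \ref{sec:angle}) and the proof of the theorem, with fixed-length codes and explicit error terms (Section \ref{sec:achievability}); and
\item a separate proof that the particular scheme of \cite{Li2011} achieves the DP-RDF (Section \ref{sec:lattice} and the Appendix), which the first proof does not use.
\end{itemize}
No result of \cite{Li2011} and no lossy coding theorem is assumed.

\section{Definition of DPQ and DP-RDF}
\label{sec:def}
We follow the definitions of \cite{Li2011}. Logarithms are natural, so one bit counts as $\log 2$.

\begin{definition}[DPQ]
Let $X$ be a random vector in $\mathbb{R}^k$. A quantizer ensemble is a measurable function $\tilde{X} = q(X|\Theta)$, where $\Theta$ is independent of $X$ and known to both the encoder and the decoder. Each $q(\cdot|\theta)$ has a countable range, equipped with a uniquely decodable binary code. The ensemble is a DPQ if $\tilde{X}$ has the same distribution as $X$. Its rate $R_k$ is the expected codeword length divided by $k$, and its MSE is $D_k = k^{-1}\mathbb{E}\{\|X-\tilde{X}\|^2\}$.
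\end{definition}

\begin{definition}[DP-RDF]
For a scalar source $X$, $\RDP(D)$ is the infimum of $I(X;\tilde{X})$ over all joint distributions under which $\tilde{X}$ is distributed as $X$ and $\mathbb{E}\{(X-\tilde{X})^2\} \leq D$.
\end{definition}

\subsection{Scope of This Article}
The source is i.i.d.~Gaussian with mean $\mu_X$ and variance $\sigma_X^2>0$. Applying $x \mapsto (x-\mu_X)/\sigma_X$ to the source and the reconstruction divides the MSE by $\sigma_X^2$ and changes neither rates nor mutual information. We therefore take $X \sim \mathcal{N}(0,I_k)$ throughout. Independent uses of a DPQ on successive blocks preserve the distribution of the entire source sequence.

With a distortion level $D>0$ we associate
\begin{align}
\rho = \max\{1-D/2,\,0\}, \qquad s = (1-\rho^2)^{\frac12}.
\end{align}
Thus $0<s\leq 1$ and $2(1-\rho) = \min\{D,2\}$.

\subsection{DP-RDF for Gaussian Distributions and MSE}
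The following facts are from \cite[Propositions 1 and 2]{Li2011}. We include the standard derivation. It uses the maximum entropy bound \cite{Cover2006}: a random vector $W$ in $\mathbb{R}^k$ with $\mathbb{E}\{\|W\|^2\} \leq kt$ satisfies $h(W) \leq \frac{k}{2}\log(2\pi\mathrm{e}t)$.

\begin{lemma}
\label{lem:rdf}
We have $\RDP(D) = -\log s$. Any DPQ with $D_k \leq D$ has $R_k \geq \RDP(D)$.
\end{lemma}

\begin{IEEEproof}
If $X$ and $\tilde{X}$ are both $\mathcal{N}(0,I_k)$ and their MSE is at most $D$, then expanding the square gives $\mathbb{E}\{\|X-\rho\tilde{X}\|^2\} \leq ks^2$. Hence
\begin{align}
I(X;\tilde{X}) \geq h(X) - h(X-\rho\tilde{X}) \geq -k\log s.
\end{align}
For $k=1$, a jointly Gaussian pair with correlation $\rho$ is admissible and attains equality. For a DPQ, $kR_k \geq H(\tilde{X}|\Theta) \geq I(X;\tilde{X}|\Theta) = I(X;\tilde{X},\Theta) \geq I(X;\tilde{X})$.
\end{IEEEproof}

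\section{Angle-Based DPQ}
\label{sec:angle}

\subsection{Quantization Scheme}
Let $k \geq 2$ and let $M$ be a power of two. The codebook $\Theta = (Y_1,\cdots,Y_M)$ consists of independent $\mathcal{N}(0,I_k)$ vectors. Split each vector into its length and its direction,
\begin{align}
X = L_0U_0, \qquad Y_j = L_jU_j, \quad j=1,\cdots,M.
\end{align}
The encoder sends an index $J$, using $\log_2 M$ bits, and the decoder outputs $\tilde{X}$, where
\begin{align}
J = \mathop{\mathrm{arg\,max}}_{1\leq j\leq M}\, \langle U_0,U_j\rangle, \qquad \tilde{X} = Y_J. \label{eqn:scheme}
\end{align}
Ties go to the smallest index. On the null event that one of the vectors is zero, we set $J=1$.

\subsection{Properties of Angle-Based DPQ}
The standard Gaussian density depends only on the length of its argument. Therefore all the lengths and directions above are mutually independent, the lengths are identically distributed, and each direction is uniform on the unit sphere.

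\begin{proposition}
\label{pro:dpq}
The scheme (\ref{eqn:scheme}) is a DPQ. Moreover, $(L_0,L_J)$ is distributed as $(L_0,L_1)$ and is independent of $(U_0,U_J)$.
\end{proposition}

\begin{IEEEproof}
Conditioning on all the directions fixes $J$ and does not affect the lengths. This gives the second statement. Applying one orthogonal matrix to all the directions changes neither their joint distribution nor $J$. So the distribution of $U_J$ is invariant under orthogonal matrices, i.e., it is uniform. Hence $\tilde{X} = L_JU_J$ is distributed as $L_1U_1 = Y_1$.
\end{IEEEproof}

Next we bound the probability that a single codeword makes a small angle with the source.

\begin{lemma}
\label{lem:cap}
For any unit vector $u$, $\Pr\{\langle u,U_1\rangle \geq \rho\} \geq s^{k-1}/(2k)$.
\end{lemma}

\begin{IEEEproof}
Let $v_k$ be the volume of the unit ball in $\mathbb{R}^k$. The cap $\{y: \|y\|=1, \langle u,y\rangle\geq\rho\}$ projects along $u$ onto a $(k-1)$-dimensional ball of radius $s$, so its area is at least $v_{k-1}s^{k-1}$. The whole sphere has area $kv_k$, and $v_k \leq 2v_{k-1}$ because the unit ball lies in a cylinder of radius $1$ and height $2$.
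\end{IEEEproof}

\section{Achievability of DP-RDF for Gaussian Distributions and MSE}
\label{sec:achievability}
We can now prove \cite[Proposition 7]{Li2011}, in a quantitative form.

\begin{proposition}[achievability of DP-RDF]
\label{pro:main}
For any $D>0$ and any $k\geq2$, there is a $k$-dimensional DPQ for the i.i.d.~standard Gaussian source, with a fixed-length code, such that
\begin{align}
\RDP(D) \leq R_k \leq \RDP(D) + \frac{2\log(2k)}{k}, \qquad D_k \leq \min\{D,2\} + \frac{6}{k}. \label{eqn:main}
\end{align}
As $k\rightarrow\infty$, the rate tends to $\RDP(D)$ and the MSE tends to $\min\{D,2\} \leq D$.
\end{proposition}

\begin{IEEEproof}
Use (\ref{eqn:scheme}), which is a DPQ by Proposition \ref{pro:dpq}, with the power of two that satisfies $2k^2s^{-k} \leq M < 4k^2s^{-k}$. Since $R_k = k^{-1}\log M$ and $\RDP(D) = -\log s$, the bounds on the rate hold.

Let $C = \langle U_0,U_J\rangle$. Given $U_0$, the codewords are independent, so Lemma \ref{lem:cap} yields
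\begin{align}
\Pr\{C<\rho\} \leq \left(1-\frac{s^{k-1}}{2k}\right)^M \leq \mathrm{e}^{-k}.
\end{align}
Hence $\mathbb{E}\{1-C\} \leq 1-\rho+2\mathrm{e}^{-k}$. Further, $L_0^2$ has mean $k$ and variance $2k$, so $(\mathbb{E}\{L_0\})^2 \leq k$ and
\begin{align}
\mathrm{Var}(L_0) \leq \e{(L_0-\sqrt{k})^2} \leq k^{-1}\e{(L_0^2-k)^2} = 2.
\end{align}
By the law of cosines and the independence in Proposition \ref{pro:dpq},
\begin{align}
kD_k &= \e{(L_0-L_J)^2 + 2L_0L_J(1-C)} \nonumber\\
&= 2\,\mathrm{Var}(L_0) + 2(\mathbb{E}\{L_0\})^2\,\mathbb{E}\{1-C\} \nonumber\\
&\leq 4 + 2k(1-\rho) + 4k\mathrm{e}^{-k}.
\end{align}
Since $4k\mathrm{e}^{-k} < 2$, this proves (\ref{eqn:main}).

Finally, let $0<D'<\min\{D,2\}$. For all large $k$ we have $R_k < \RDP(D')$, and so $D_k > D'$ by Lemma \ref{lem:rdf}. Together with (\ref{eqn:main}), this gives the limit of the MSE.
\end{IEEEproof}

\section{Achievability with Transformation-Based DPQ}
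\label{sec:lattice}
The theorem is now proven. Li, Klejsa and Kleijn also assert that one specific construction, their \emph{transformation-based DPQ}, achieves the DP-RDF. In this section we prove that assertion without finding the limit of the transformation.

We bound the correlation between the source and the reconstruction by Gaussian integration by parts, followed by the inequality of arithmetic and geometric means on a triangular Jacobian. This calculation comes from optimal transport. It goes back to Knothe \cite{Knothe1957} and Talagrand \cite{Talagrand1996}, and the form closest to ours is that of Bai, Wu and \"Ozg\"ur \cite{Bai2020}. Talagrand's inequality is also what controls the transport correction in \cite{Cai2026}. The rate calculation is that of Zamir and Feder \cite{Zamir1992}.

\subsection{Quantization Scheme}
Let $q_L$ map each point of $\mathbb{R}^k$ to the nearest point of a lattice, with ties broken consistently under lattice translations. Let $\mathcal{P}_0 = q_L^{-1}(0)$ have volume $V$, and let the dither $\Theta = Z$ be uniform on $\mathcal{P}_0$. We write
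\begin{align}
\eta^2 = k^{-1}\e{\|Z\|^2}, \qquad G = \eta^2V^{-\frac{2}{k}}.
\end{align}
The normalized second moment $G$ does not change when the lattice is scaled.

The dithered quantizer outputs $\hat{X} = q_L(X+Z)-Z$. For every $x$, the point $x+Z$ is uniform modulo the lattice. Hence $N = \hat{X}-X$ is uniform on $-\mathcal{P}_0$ and independent of $X$. Let $f_i$ be the density of $(\hat{X}_1,\cdots,\hat{X}_i)$, with $f_0=1$. For $i \geq 1$, $f_i$ is an average of shifted Gaussian densities, so it is positive, bounded and continuous. In particular,
\begin{align}
f_k(y) = V^{-1}\Pr\{X \in y+\mathcal{P}_0\}. \label{eqn:density}
\end{align}

Let $\varphi_k$ be the density of $\mathcal{N}(0,I_k)$ and $\Phi$ the scalar standard Gaussian distribution function. The reconstruction is $\tilde{X} = g(\hat{X})$, where $g$ is Rosenblatt's transformation \cite{Rosenblatt1952} followed by $\Phi^{-1}$:
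\begin{align}
g_i(y) = \Phi^{-1}\left(\int_{-\infty}^{y_i}\frac{f_i(y_1,\cdots,y_{i-1},t)}{f_{i-1}(y_1,\cdots,y_{i-1})}\,dt\right), \quad i=1,\cdots,k. \label{eqn:g}
\end{align}
Given $\hat{X}_1,\cdots,\hat{X}_{i-1}$, which determine $\tilde{X}_1,\cdots,\tilde{X}_{i-1}$, the variable $\tilde{X}_i$ is standard Gaussian. Thus $\tilde{X}\sim\mathcal{N}(0,I_k)$, and the scheme is a DPQ.

\subsection{Properties of Transformation-Based DPQ}
\begin{proposition}
\label{pro:lattice}
Let $0<D<2$. Take any lattice in any dimension $k$, scaled so that $\eta = s/\rho$. With a Shannon code conditioned on the dither, the transformation-based DPQ satisfies
\begin{align}
D_k \leq D, \qquad R_k \leq \RDP(D) + \frac12\log(2\pi\mathrm{e}G) + \frac{\log2}{k}.
\end{align}
\end{proposition}

\begin{IEEEproof}
The density $f_k$ is bounded and $\mathbb{E}\{\|\hat{X}\|^2\} = k(1+\eta^2) = k\rho^{-2}$. So $h(\hat{X})$ is finite, and
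\begin{align}
h(\hat{X}) \leq \frac{k}{2}\log\frac{2\pi\mathrm{e}}{\rho^2} = h(\tilde{X}) - k\log\rho. \label{eqn:entropy}
\end{align}
Both claims will follow from this bound.

Differentiating (\ref{eqn:g}) in $y_i$ gives $\partial_ig_i = f_i/(f_{i-1}\,\varphi_1(g_i)) > 0$. The product telescopes:
\begin{align}
\prod_{i=1}^k\partial_ig_i(y) = \frac{f_k(y)}{\varphi_k(g(y))}. \label{eqn:jacobian}
\end{align}
For a standard Gaussian $W$ and an increasing, continuously differentiable $u$, Stein's identity $\mathbb{E}\{Wu(W)\} = \mathbb{E}\{u'(W)\}$ holds without a growth condition. To see this, write $u(w)-u(0)$ as the integral of $u'$, and apply Tonelli's theorem on each half-line with $\int_{|t|}^\infty w\varphi_1(w)\,dw = \varphi_1(t)$. We apply the identity to $\tilde{X}_i = g_i(X+N)$ as a function of $X_i$, with $N$ and the other coordinates of $X$ held fixed. Since $X_i\tilde{X}_i$ is integrable, we may then average over those variables, and obtain
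\begin{align}
k^{-1}\e{\langle X,\tilde{X}\rangle} &= \e{k^{-1}\sum_{i=1}^k\partial_ig_i(\hat{X})} \nonumber\\
&\geq \e{\left(f_k(\hat{X})/\varphi_k(\tilde{X})\right)^{\frac1k}} \label{eqn:amgm}\\
&\geq \exp\frac{h(\tilde{X})-h(\hat{X})}{k} \geq \rho, \label{eqn:jensen}
\end{align}
where (\ref{eqn:amgm}) uses the inequality of arithmetic and geometric means with (\ref{eqn:jacobian}), and (\ref{eqn:jensen}) uses Jensen's inequality and (\ref{eqn:entropy}). Hence $D_k \leq 2-2\rho = D$.

Given $Z=z$, the output $\hat{X}$ lies in the lattice shifted by $-z$, and it equals a point $y$ of that set exactly when $X\in y+\mathcal{P}_0$. By (\ref{eqn:density}), this has probability $Vf_k(y)$. The Shannon code assigns $\lceil-\log_2(Vf_k(y))\rceil$ bits to $y$, so
\begin{align}
kR_k \leq h(\hat{X}) - \log V + \log2 \leq \frac{k}{2}\log\frac{2\pi\mathrm{e}G}{\rho^2\eta^2} + \log2.
\end{align}
Substituting $\rho\eta = s$ completes the proof.
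\end{IEEEproof}

For the cubic lattice, $G=1/12$ and $g$ acts on each coordinate separately. Thus the scalar scheme of \cite{Li2010}, with entropy coding over long blocks, is within $0.255$ bit per sample of the Gaussian DP-RDF for every $0<D<2$.

\subsection{Asymptotic Properties w.r.t.~High Dimensionality}
To remove the remaining loss, we need only lattices that are good for quantization. Their existence is a result of Poltyrev, presented by Zamir and Feder \cite{Zamir1996}. A short proof is given in the Appendix.

\begin{lemma}
\label{lem:good}
There are lattices in $\mathbb{R}^k$, $k\geq2$, whose normalized second moments satisfy $\limsup_{k\rightarrow\infty}2\pi\mathrm{e}G_k \leq 1$.
\end{lemma}

\begin{corollary}
For $0<D<2$, transformation-based DPQ with these lattices, scaled as in Proposition \ref{pro:lattice}, satisfies $R_k\rightarrow\RDP(D)$ and $D_k\rightarrow D$.
\end{corollary}

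\begin{IEEEproof}
Proposition \ref{pro:lattice} and Lemma \ref{lem:good} give $D_k\leq D$ and $\limsup R_k \leq \RDP(D)$. Lemma \ref{lem:rdf} then gives $R_k\geq\RDP(D)$ and, for each $0<D'<D$, $D_k>D'$ for all large $k$.
\end{IEEEproof}

For $D\geq2$ no lattice is needed, since an independent Gaussian output has rate zero and MSE $2$.

\section{Conclusions}
The Gaussian DP-RDF is achieved by drawing a codebook from the source distribution and selecting a codeword by angle. The proof consists of a symmetry argument, a lower bound on the area of a cap, and the variance of the length of a Gaussian vector. It relies on rotational symmetry and, like the definition of DPQ, on unrestricted shared randomness. It therefore does not replace the coding theorems for general sources or for limited shared randomness.

We also showed that, for a Gaussian source and any lattice, the transformation-based DPQ of Li, Klejsa and Kleijn loses at most $\frac12\log(2\pi\mathrm{e}G)$ per dimension, plus one bit per block. Its asymptotic optimality follows.

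\appendix[A Proof of Lemma \ref{lem:good}]
We stack shifted copies of a cubic lattice, as in the proof of the Minkowski--Hlawka theorem by Davenport and Rogers \cite{Davenport1947}. We then use pairwise independence and Chebyshev's inequality, as Ordentlich and Erez \cite{Ordentlich2012} do for a different ensemble.

\begin{IEEEproof}
Let $n=k-1$, and let $w = 2^{-n}v_n \leq 1$ be the volume of a ball of radius $1/2$ in $\mathbb{R}^n$. Put $m=\lceil n^2/w\rceil$ and $V = 1/(nm)$. For $a\in[0,1)^n$, the lattice
\begin{align}
\Lambda_a = \{(z+ja,\,jV): z\in\mathbb{Z}^n,\ j\in\mathbb{Z}\}
\end{align}
has the fundamental domain $[0,1)^n\times[0,V)$, of volume $V$. Let $(B,T)$ be uniform on this domain. By periodicity, the quantity $k\eta^2$ for $\Lambda_a$ is the mean squared distance from $(B,T)$ to $\Lambda_a$.

Let $A$ be uniform on $[0,1)^n$ and independent of $(B,T)$. Modulo $\mathbb{Z}^n$, the points $B-jA$, $j=1,\cdots,m$, are uniform and pairwise independent. Indeed, modulo $\mathbb{Z}^n$, $B-iA$ is uniform and independent of $A$, and $(j-i)A$ is uniform for $j\neq i$.

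Let $d_j$ be the distance from $B-jA$ to $\mathbb{Z}^n$, so that $d_j^2\leq n/4$ and $\Pr\{d_j\leq1/2\}=w$. The number of indices with $d_j\leq1/2$ has mean $mw$ and variance at most $mw$. By Chebyshev's inequality, it is zero with probability at most $1/(mw)\leq n^{-2}$. Since $|T-jV|\leq1/n$ for $1\leq j\leq m$,
\begin{align}
\e{\mathrm{dist}((B,T),\Lambda_A)^2} \leq \e{\min_{1\leq j\leq m}d_j^2} + \frac{1}{n^2} \leq \frac14+\frac{1}{4n}+\frac{1}{n^2}.
\end{align}
Fix a value of $A$ for which $k\eta^2$ obeys this bound. Using $1\leq V^{-1}\leq2n^3/w$, we find
\begin{align}
G_k = \eta^2V^{-\frac2k} \leq \frac{1+o(1)}{4n}\left(\frac{2n^3}{w}\right)^{\frac2n} = \frac{1+o(1)}{n\,v_n^{2/n}}.
\end{align}
Stirling's formula, applied to $v_n=\pi^{n/2}/\Gamma(n/2+1)$, gives $n\,v_n^{2/n}\rightarrow2\pi\mathrm{e}$.
\end{IEEEproof}

\end{document}
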